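\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Dv}{Div}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\rN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsd}{\hat\varepsilon}
\newcommand{\Lz}{\mathrm{L}^2}
\newcommand{\Ro}{\mathring{\mathrm{R}}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\bRo}{\mathring{\mathbf{R}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHe}{{}_\varepsilon\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}

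\title{\sc A Short Proof of the Weighted Isomorphism Theorem
of Electro-Magneto Statics in Nonsmooth Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly proved that the generalized static Maxwell system in a nonsmooth exterior
domain defines an isomorphism between polynomially weighted Sobolev spaces, once
finitely many generalized spherical harmonics are added to the solution space.
We give a short proof in all dimensions $N\geq3$ and for all ranks. It uses one
elementary estimate for derivatives of Newton's kernel and basic Hilbert space
theory. The spherical harmonics arise as Taylor coefficients of the kernel.
One of the original decay hypotheses turns out to be superfluous, and both the
solvability and the expansion at infinity hold for coefficients which are merely
measurable.

\medskip\noindent
{\bf AMS MSC-Classifications} 35Q60, 78A25, 78A30
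\end{abstract}

\tableofcontents

\section{Introduction}

In a bounded Lipschitz domain, the static Maxwell equations are solved by the
projection theorem and a compact embedding. In an exterior domain one must also
keep track of decay. The solution loses one power of $r=|x|$ against the data,
and even compactly supported data produce slowly decaying multipole fields.
The low frequency analysis of the time-harmonic equations \cite{P1,P3} iterates
the static solution operator, and so it needs an exact account of both effects.

Let $\Omega\subset\rN$, $N\geq3$, be an exterior domain. We write $\rot$ for the
exterior derivative and $\dv$ for the co-derivative, with the sign for which
$\rot\dv+\dv\rot=\Delta$. The problem is to find a $q$-form $E$ with
\begin{equation}\label{system}
\rot E=G,\qquad\dv\eps E=f,\qquad\iota^*E=0,
\end{equation}
where $\iota^*$ is the pull-back to the boundary and the medium is described by
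$\eps=\id+\epsd$ with $\epsd=O(r^{-\tau})$. For $N=3$, the ranks $q=1$ and $q=2$
give electro- and magneto-statics outside a perfect conductor.

Kress \cite{Kr} and Picard \cite{Pi81} solved \eqref{system} for $\eps=\id$, and
Picard \cite{Pi90} treated anisotropic media. Weck and Witsch \cite{WW} developed
a weighted theory in the whole space, building on McOwen's results for the
Laplacian \cite{Mc}. The general result is the main theorem of Pauly's paper
\cite[Theorem 4.1]{P2}. It concerns data with $r^sf$ and $r^sG$ square integrable
at infinity, where
\[
s>1-N/2,\qquad s-N/2\notin\mathbb{N}_0,\qquad
\tau>\max\{0,s-N/2\},\qquad\tau\geq-s .
\]
Under the natural compatibility conditions there is a solution which has the
weight $s-1$ up to finitely many generalized spherical harmonics. After finitely
many normalizations it is unique and depends continuously on the data.

The proof in \cite{P2}, which is the only one we know for this range of weights,
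treats $\rot$ and $\dv$ separately, first for $\eps=\id$ and then in general.
It combines the weighted Helmholtz decomposition and the range theorems of
\cite{WW}, moment corrections by `towers' of special solutions, series expansions
of harmonic forms, weighted $\mathrm{H}^1$-regularity at infinity, and the known
solution theory for $s=0$.

We prove the same theorem, without the hypothesis $\tau\geq-s$, and use none of
these tools. If $u$ denotes $E$ cut off near the boundary, then
\begin{equation}\label{idea}
u=K_1*(\rot u+\dv\eps u)-K_0*(\epsd u),
\end{equation}
where $K_1$ and $K_0$ are first and second derivatives of Newton's kernel.
The derivative in $\dv\epsd u$ has been moved onto the kernel, so no regularity
of $u$ or $\eps$ is needed. A single weighted estimate applied to \eqref{idea}
gives the expansion at infinity, the decay of the Dirichlet forms and the
closedness of the range. The weight $s=0$ then follows from the projection
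theorem, positive weights follow from the expansion, and negative weights follow
from positive ones by duality. Nothing has to be constructed to match moments.

Several ingredients are classical. Lemma \ref{kernel} is a variant of the power
weight estimates of Stein \cite{St} and Nirenberg and Walker \cite{NW}, and the
subtraction of a Taylor polynomial from the kernel is McOwen's device \cite{Mc}.
We include a proof. The use of $\rot+\dv$ on forms of mixed rank is familiar from
Clifford analysis and from Picard's extended Maxwell system \cite{Pi84b}.
Estimates with a compact remainder are standard for operators with asymptotically
constant coefficients; see \cite{Ba}, and \cite{OP} for Maxwell's equations with
$s=0$. Improving the decay in steps of size $\tau$ is also done in \cite{P2}.
Our contribution is to organize the whole proof around \eqref{idea} and duality.

Section \ref{secwhole} contains the kernel estimate, Section \ref{secop} applies
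it to \eqref{system}, and Section \ref{secmain} gives the theorem. We do not
revisit the applications in \cite[Sections 5 and 6]{P2} to powers of the solution
operator and to inhomogeneous boundary data.

\section{Multipoles in the whole space}\label{secwhole}

Fix $r_0>0$ and put $A:=\{r>r_0\}$. The space $\Lz_t$ of complex valued forms has
the norm $\|F\|_t:=\|\rho^tF\|_{\Lz}$, where $\rho:=(1+r^2)^{1/2}$. We call a
weight $s$ \emph{regular} if
\[
s>1-N/2\qquad\text{and}\qquad s-N/2\notin\mathbb{N}_0 .
\]
These are the weights $s\in(1-N/2,\infty)\setminus\mathbb{I}$ of \cite{P2}.
Every $s\in(1-N/2,N/2)$ is regular, and this interval contains $0$ and $1$.
On forms of mixed rank the operator $\Theta:=\rot+\dv$ satisfies
$\Theta^2=\Delta$.

\begin{defini}
A \emph{multipole of order} $k\in\mathbb{N}_0$ is a smooth form $P$ on
$\rN\setminus\{0\}$, possibly of mixed rank, such that $\Theta P=0$ and the
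Cartesian components of $P$ are homogeneous of degree $1-N-k$. Let $\cP_s$ be the
span of the multipoles of order $k<s-N/2$, and let $\cP^q_s$ be the space of
$q$-forms in $\cP_s$.
\end{defini}

The components of a multipole are homogeneous harmonic functions, so $\cP_s$ has
finite dimension. For $s<N/2$ it is trivial. Comparing ranks, we see that
$\rot P=0$ and $\dv P=0$ for $P\in\cP^q_s$. Since $r^{1-N-k}\notin\Lz_{s-1}(A)$
for $k<s-N/2$, a look at the leading homogeneous term shows:
\begin{equation}\label{notint}
\text{a component of $P\in\cP_s$ which lies in $\Lz_{s-1}(A)$ is zero.}
\end{equation}

Let $\Gamma$ be Newton's kernel, the fundamental solution of $\Delta$. We define
matrix valued distributions $K_1$ and $K_0$ by
\[
K_1*F=\Theta(\Gamma*F),\qquad K_0*F=\Theta\dv(\Gamma*F)
\]
for compactly supported $F$. For $\kappa\in\{0,1\}$ the kernel $K_\kappa$ is
homogeneous of degree $\kappa-N$. Away from the origin it is smooth, and $\Theta$
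annihilates its columns there because $\Theta^2\Gamma=0$.

The kernel $K_1$ is locally integrable and $K_0$ has a bounded Fourier transform.
So both convolutions are locally bounded in $\Lz$. For $t>\kappa-N/2$ we have
$r^{\kappa-N}\in\Lz_{-t}(A)$, so the tail of the convolution integral is
controlled by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{cont}
K_\kappa*\;:\;\Lz_t(\rN)\longrightarrow\Lz_{\rm loc}(\rN)
\quad\text{is continuous for }t>\kappa-N/2 .
\end{equation}

\begin{lem}\label{kernel}
Let $s$ be regular, $\kappa\in\{0,1\}$ and $t:=s-1+\kappa$. For every
$F\in\Lz_t(\rN)$ vanishing outside $A$ there is $P\in\cP_s$ with
\[
\|K_\kappa*F-P\|_{\Lz_{s-1}(A)}\leq c\,\|F\|_t .
\]
\end{lem}

\begin{proof}
Let $\ell$ be the least element of $\mathbb{N}_0$ with $\ell>t-N/2$. As $s$ is
regular, either $\ell=0$ or $\ell-1<t-N/2$. Put
\[
P:=\sum_{|\alpha|<\ell}\partial^\alpha K_\kappa
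\int\frac{(-y)^\alpha}{\alpha!}F(y)\,dy,\qquad BF:=K_\kappa*F-P .
\]
The integrals depend continuously on $F\in\Lz_t$, since $|\alpha|<t-N/2$. The term
with index $\alpha$ is a multipole of order $|\alpha|+1-\kappa<s-N/2$. Thus
$P\in\cP_s$.

Let $A_j:=\{2^j\leq r<2^{j+1}\}$ for $j\in\mathbb{Z}$. Consider first any $F$
which vanishes outside $A_0$ and has $\|F\|_0=1$. For $r\geq4$, Taylor's formula
gives $|BF|\leq c\,r^{\kappa-N-\ell}$. For $r<1/2$ we have $|K_\kappa*F|\leq c$
and $|P|\leq c\,r^{\kappa-N-\ell+1}$, with $P=0$ if $\ell=0$. On the three
remaining annuli we use \eqref{cont}. Hence
$\|r^{s-1}BF\|_{\Lz(A_i)}\leq c\,\gamma_i$, where
\[
\gamma_i:=\begin{cases}
2^{-i(\ell-t+N/2)},&i\geq0,\\
2^{i(s-1+N/2)}+2^{i(t-N/2-\ell+1)},&i<0,
\end{cases}
\]
and the last summand is omitted if $\ell=0$. The numbers in parentheses are
positive, so $\sum_i\gamma_i<\infty$.

By homogeneity,
$B[F(\lambda\,\cdot)]=\lambda^{-\kappa}(BF)(\lambda\,\cdot)$ for $\lambda>0$.
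We split a general $F$ into its restrictions to the $A_j$ and rescale each of them
to $A_0$. This gives
\[
\|r^{s-1}BF\|_{\Lz(A_i)}\leq c\sum_j\gamma_{i-j}\,\|r^tF\|_{\Lz(A_j)} .
\]
Young's inequality for sequences finishes the proof, since $r$ and $\rho$ are
comparable on $A$.
\end{proof}

The next lemma serves only to identify $\cP^q_s$ with the space of spherical
harmonics used in \cite{P2}. Let $1\leq q\leq N-1$ and $q':=N-q$, and let $\Rot$
and $\Dv$ be the derivative and co-derivative on the unit sphere. The nonzero
eigenvalues of $-\Dv\Rot$ on $(q-1)$-forms are
$\omega_\sigma^2=(q+\sigma)(q'+\sigma)$, $\sigma\in\mathbb{N}_0$; see
\cite{IT,WW}. Let $(T_{\sigma,m})_m$ be an orthonormal basis of the corresponding
eigenspace, and define $S_{\sigma,m}$ by
$\Rot T_{\sigma,m}=\mathrm{i}\omega_\sigma S_{\sigma,m}$. We pull these forms back
along $x\mapsto x/r$. Up to sign, the decaying tower forms of height zero in
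\cite[Definition 2.1]{P2} are
\[
P^q_{\sigma,m}:=r^{q-N-\sigma}
\Big(\mathrm{i}\omega_\sigma\,\frac{dr}{r}\wedge T_{\sigma,m}
+(q+\sigma)S_{\sigma,m}\Big).
\]

\begin{lem}\label{ident}
Let $s$ be regular. For $q\in\{0,N\}$ we have $\cP^q_s=\{0\}$. Otherwise $\cP^q_s$
is spanned by the $P^q_{\sigma,m}$ with $\sigma<s-1-N/2$ and, in case $s>N/2$, by
one further form $r^{1-N}dr$ if $q=1$, or $*\,r^{1-N}dr$ if $q=N-1$. In the
notation of {\rm\cite{P2}} this says
\[
\cP^q_s=\mathcal{D}^q(\bar{\mathcal{I}}^{q,0}_{s-1})
\dotplus\check{\mathcal{D}}^{q,1}_{s-1} .
\]
\end{lem}

\begin{proof}
Irrotational and solenoidal forms of rank $0$ or $N$ are constant, which settles
these ranks. For the other ranks, write a $q$-form which is homogeneous of degree
$h=1-N-k$ as $P=r^{h+q-1}dr\wedge T+r^{h+q}S$, with forms $T$ and $S$ on the
sphere. In polar coordinates
\begin{align*}
\rot P&=r^{h+q-1}dr\wedge\big((h+q)S-\Rot T\big)+r^{h+q}\Rot S,\\
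\dv P&=-r^{h+q-3}dr\wedge\Dv T+r^{h+q-2}\big(\Dv S+(h+q')T\big).
\end{align*}
So $P$ is a multipole if and only if
\[
\Rot T=-(q'+k-1)S,\qquad\Dv S=(q+k-1)T,\qquad\Rot S=0,\qquad\Dv T=0 .
\]
For $k=\sigma+1\geq1$ this means exactly that $-\Dv\Rot T=\omega_\sigma^2T$ and
$S=-\Rot T/(q'+\sigma)$. These solutions are spanned by the $P^q_{\sigma,m}$.

For $k=0$ we get $-\Dv\Rot T=(q-1)(q'-1)T$. If $1<q<N-1$, this factor lies
strictly between $0$ and $\omega_0^2$, so $T=0$ and $S=0$. If $q=1$, the solutions
are given by constant $T$ and $S=0$. The star operator reduces $q=N-1$ to $q=1$.
\end{proof}

\section{The static operator}\label{secop}

Let $\Omega$ be an exterior domain with $\rN\setminus\Omega\subset\{r<r_0\}$.
Fix $\eta\in\mathrm{C}^\infty(\rN)$ with support in $A$ and $\eta=1$ for large
$r$. From now on all spaces are taken over $\Omega$. An upper index denotes the
rank, and forms of rank outside $\{0,\dots,N\}$ are zero. The bracket
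$\skp{\cdot}{\cdot}$ is the $\Lz$-product, and also the duality between $\Lz_t$
and $\Lz_{-t}$. The spaces
\[
\mathrm{R}^q_t:=\{E\in\Lz_t:\rot E\in\Lz_{t+1}\},\qquad
\Di^q_t:=\{E\in\Lz_t:\dv E\in\Lz_{t+1}\}
\]
of $q$-forms carry their graph norms. The boundary condition is encoded in
$\Ro^q_t$, the closure in $\mathrm{R}^q_t$ of the test forms on $\Omega$.
The spaces $\bRo^q$ and $\bD^q$ are defined like $\Ro^q_t$ and $\Di^q_t$, but
with no weight on either the form or its derivative. We assume throughout:
\begin{itemize}
\item[(A1)] $\Omega$ has the Maxwell local compactness property: for all ranks
and all balls $U$, restriction is a compact map from $\bRo^q\cap\bD^q$ to
$\Lz(\Omega\cap U)$.
\item[(A2)] $\eps=\id+\epsd$ is a bounded, measurable, symmetric and uniformly
positive definite transformation of $q$-forms, and $\epsd=O(r^{-\tau})$ with some
$\tau>0$.
\end{itemize}
Lipschitz domains satisfy (A1), see \cite{Pi84a}. We study the operator
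\[
ME:=(\dv\eps E,\rot E)\qquad\text{on}\qquad
Z^q_s:=\Ro^q_{s-1}\cap\eps^{-1}\Di^q_{s-1},
\]
a Hilbert space whose norm is equivalent to $\|E\|_{s-1}+\|ME\|_s$. The Dirichlet
forms $\cHe^q$ are the kernel of $M$ on $Z^q_1$. For $\eps=\id$ we write $\cH^q$.

We recall some elementary facts. Let $\chi_n:=\chi(\,\cdot\,/n)$, where
$\chi\in\mathrm{C}^\infty_0(\rN)$ equals $1$ near the origin. Since
$|\nabla\chi_n|\leq c/\rho$, we have $\chi_nE\to E$ in $\mathrm{R}^q_t$ and in
$\Di^q_t$. Hence a form $E\in\mathrm{R}^q_t$ lies in $\Ro^q_t$ if and only if all
$\chi_nE$ lie in $\bRo^q$. In particular, the boundary condition does not depend
on the weight. By density of test forms, $\rot$ preserves the boundary condition,
and
\begin{equation}\label{parts}
\skp{\rot E}{H}=-\skp{E}{\dv H}\qquad
\text{for }E\in\Ro^q_t,\ H\in\Di^{q+1}_{-t-1}.
\end{equation}
The operators $\rot$ on $\bRo^q$ and $-\dv$ on $\bD^{q+1}$ are mutually adjoint.
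So the projection theorem gives, with closures in $\Lz$,
\begin{equation}\label{helm}
\begin{split}
\{E\in\bRo^q:\rot E=0\}&=(\dv\bD^{q+1})^\perp
=\overline{\rot\bRo^{q-1}}\oplus\cH^q,\\
\{E\in\bD^q:\dv E=0\}&=(\rot\bRo^{q-1})^\perp
=\overline{\dv\bD^{q+1}}\oplus\cH^q .
\end{split}
\end{equation}
The complement of $\overline{\rot\bRo^{q-1}}$ in the first of these spaces with
respect to $\skp{\eps\,\cdot}{\cdot}$ is $\cHe^q$. Therefore
$d^q:=\dim\cHe^q$ does not depend on $\eps$.

The following lemma contains all the information we need about the behavior at
infinity.

\begin{lem}\label{asym}
Let $s$ be regular and $\tau>s-N/2$. Suppose that $E\in Z^q_t$ for some $t>1-N/2$
and that $ME\in\Lz_s$. Then $E-\eta P\in\Lz_{s-1}$ for some $P\in\cP^q_s$.
If $s<N/2$, then $E\in Z^q_s$ and
\begin{equation}\label{apriori}
\|E\|_{s-1}\leq c\,\big(\|ME\|_s+\|E\|_{s-1-\tau}\big).
\end{equation}
\end{lem}

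\begin{proof}
Extend $u:=\eta E$ by zero and put $F:=\rot u+\dv\eps u$, so that
$\Theta u=F-\dv\epsd u$ in $\rN$. If $E$ has bounded support, then
$u=\Theta(\Gamma*\Theta u)$, that is,
\begin{equation}\label{rep}
u=K_1*F-K_0*(\epsd u).
\end{equation}
Since $\chi_nE\to E$ in $Z^q_t$, this formula extends to our $E$ by \eqref{cont}.

Assume for the moment that $E\in\Lz_{s-1-\tau}$. As $\nabla\eta$ has compact
support,
\[
\|F\|_s+\|\epsd u\|_{s-1}\leq c\,\big(\|ME\|_s+\|E\|_{s-1-\tau}\big).
\]
We apply Lemma \ref{kernel} to both terms of \eqref{rep}. It yields $P\in\cP_s$
such that $\|u-P\|_{\Lz_{s-1}(A)}$ obeys the same bound. The components of $P$ of
rank other than $q$ then lie in $\Lz_{s-1}(A)$, so they vanish by \eqref{notint}.
Since $1-\eta$ has bounded support, we obtain $E-\eta P\in\Lz_{s-1}$. For $s<N/2$
we have $P=0$, and \eqref{apriori} follows.

We remove the assumption by induction on the least $j\geq1$ with
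$s\leq t+j\tau$. For $j=1$ it holds because $E\in\Lz_{t-1}$. For $j>1$ we have
$t<s-\tau<N/2$. Hence $s-\tau$ is regular, and the lemma for this weight gives
$E\in\Lz_{s-1-\tau}$.
\end{proof}

\begin{cor}\label{dirichlet}
For $1-N/2<s<N/2$ the kernel of $M$ on $Z^q_s$ is $\cHe^q$. In particular,
$\cHe^q\subset\Lz_{-s}$ for all $s>1-N/2$.
\end{cor}

\begin{proof}
By Lemma \ref{asym} the kernel is the same for all weights in $(1-N/2,N/2)$.
So $\cHe^q\subset\Lz_t$ whenever $t<N/2-1$.
\end{proof}

For $s>1-N/2$ we may now define the space of compatible data,
\[
W^q_s:=\big\{(f,G)\in\Di^{q-1}_s\times\Ro^{q+1}_s:\
\dv f=0,\ \rot G=0,\ f\perp\cH^{q-1},\ G\perp\cH^{q+1}\big\}.
\]
It is closed in $\Lz_s\times\Lz_s$. By \eqref{parts} and Corollary
\ref{dirichlet}, $M$ maps $Z^q_s$ into $W^q_s$.

\begin{lem}\label{closed}
For $1-N/2<s<N/2$ the operator $M:Z^q_s\to W^q_s$ has closed range and finite
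dimensional kernel. In particular $d^q<\infty$.
\end{lem}

\begin{proof}
By Peetre's lemma \cite{Pe}, a bounded operator $M$ between Hilbert spaces has
these two properties if $\|E\|\leq c(\|ME\|+\|JE\|)$ with a compact operator $J$.
In view of \eqref{apriori} it suffices to show that the embedding
$Z^q_s\hookrightarrow\Lz_{s-1-\tau}$ is compact. Since $\tau>0$, the part outside
a large ball is uniformly small. After a cut-off we are left with the known fact
that (A1) carries over to $\eps$: if $E_n\rightharpoonup0$ in
$\bRo^q\cap\eps^{-1}\bD^q$ and all $E_n$ vanish outside a fixed ball $U$, then
$E_n\to0$ in $\Lz$.

To see this, define $b_n\in\bRo^{q-1}$ by Riesz' theorem through
\[
\skp{\rot b_n}{\rot\varphi}+\skp{b_n}{\varphi}=\skp{E_n}{\rot\varphi}
\qquad\text{for all }\varphi\in\bRo^{q-1},
\]
and put $a_n:=E_n-\rot b_n\in\bRo^q$. Then $\rot a_n=\rot E_n$ and
$\dv a_n=-b_n$, hence $\dv b_n=0$. So $a_n$ and $b_n$ are bounded linear images of
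$E_n$ in $\bRo\cap\bD$. They tend weakly to zero there, and by (A1) strongly in
$\Lz(\Omega\cap U)$. Therefore
\[
\skp{\eps E_n}{E_n}=\skp{\eps E_n}{a_n}-\skp{\dv\eps E_n}{b_n}\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{lem}\label{onto}
For $1-N/2<s\leq0$ the operator $M:Z^q_s\to W^q_s$ is surjective.
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto $\overline{\rot\bRo^{q-1}}$ which is orthogonal
with respect to $\skp{\eps\,\cdot}{\cdot}$. Its values lie in $\bRo^q$, and we have
$\rot\Pi=0$ and $\dv\eps(1-\Pi)=0$. For $E\in\bRo^q$ and $H\in\bD^q$ the form
$(1-\Pi)E+\Pi\eps^{-1}H$ therefore lies in $Z^q_s$, and $M$ maps it to
$(\dv H,\rot E)$. So the range, which is closed by Lemma \ref{closed}, contains
\begin{equation}\label{core}
\dv\bD^q\times\rot\bRo^q .
\end{equation}
By \eqref{helm} this set is dense in $W^q_0$. This proves the case $s=0$, for all
ranks and all $\eps$.

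Let $s<0$. We show that \eqref{core} is dense in $W^q_s$ as well. By the
Hahn--Banach theorem it suffices to prove that every pair
$(v,V)\in\Lz_{-s}\times\Lz_{-s}$ which annihilates \eqref{core} also annihilates
$W^q_s$. Such $v$ and $V$ belong to $\Lz$. Their orthogonal projections onto
$\cH^{q-1}$ and $\cH^{q+1}$ lie in $\Lz_{-s}$ and annihilate $W^q_s$, so we may
subtract them. Then \eqref{helm} gives $(0,v)\in W^{q-2}_0$ and
$(V,0)\in W^{q+2}_0$.

The case $s=0$ with $\eps=\id$ now provides $a\in Z^{q-2}_0$ and $b\in Z^{q+2}_0$
with $Ma=(0,v)$ and $Mb=(V,0)$. Since $0<-s<N/2$, Lemma \ref{asym} shows that
$a\in\Ro^{q-2}_{-s-1}$ and $b\in\Di^{q+2}_{-s-1}$. For $(f,G)\in W^q_s$ we may
thus use \eqref{parts}, and we get
\[
\skp{f}{v}+\skp{G}{V}=\skp{f}{\rot a}+\skp{G}{\dv b}
=-\skp{\dv f}{a}-\skp{\rot G}{b}=0 .\qedhere
\]
\end{proof}

\section{The isomorphism theorem}\label{secmain}

We now add the differentiability assumption of \cite{P2}:
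\begin{itemize}
\item[(A3)] $\epsd$ is $\mathrm{C}^1$ in $A$, and
$\nabla\epsd=O(r^{-1-\tau})$ as $r\to\infty$.
\end{itemize}
Together, (A2) and (A3) say that $\eps=\id+\epsd$ is
$\tau$-$\mathrm{C}^1$-admissible. The sum
\[
X^q_s:=\big(\Ro^q_{s-1}\cap\eps^{-1}\Di^q_{s-1}\big)\dotplus\eta\cP^q_s
\]
is direct by \eqref{notint}, and we give it the product topology. By Lemma
\ref{ident} it is the domain of definition in \cite[Theorem 4.1]{P2}. The target
space there is $W^q_s\times\mathbb{C}^{d^q}$.

\begin{theo}\label{main}
Assume {\rm(A1)--(A3)}. Let $0\leq q\leq N$, let $s$ be regular, and let
$\tau>\max\{0,s-N/2\}$. Then $\cHe^q\subset X^q_s$. For every continuous linear
map $\Phi:X^q_s\to\mathbb{C}^{d^q}$ which is injective on $\cHe^q$, the operator
\[
X^q_s\longrightarrow W^q_s\times\mathbb{C}^{d^q},\qquad
E\longmapsto(\dv\eps E,\rot E,\Phi E)
\]
is a topological isomorphism.
\end{theo}

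\begin{proof}
Let $t:=\min\{s,0\}$. For $P\in\cP^q_s$ we have $\eta P=O(r^{1-N})$, so
$\eta P\in\Lz_{-1}$. Since $\rot P=0$ and $\dv P=0$, we get for large $r$
\begin{equation}\label{tail}
M(\eta P)=(\dv\epsd P,0)=O(r^{-N-\tau}).
\end{equation}
As $\tau>s-N/2$, it follows that $M(\eta P)\in\Lz_s$. Thus $M$ is continuous from
$X^q_s$ to $\Lz_s\times\Lz_s$, and
\begin{equation}\label{domain}
X^q_s=\{E\in Z^q_t:ME\in\Lz_s\}.
\end{equation}
Indeed, we have just seen the inclusion `$\subset$'. Conversely, for $E$ in the
right hand side, Lemma \ref{asym} gives $P\in\cP^q_s$ with
$E-\eta P\in\Lz_{s-1}$. Then $M(E-\eta P)\in\Lz_s$, so $E-\eta P\in Z^q_s$.

By \eqref{domain}, Lemma \ref{onto} and Corollary \ref{dirichlet}, $M$ maps
$X^q_s$ onto $W^q_t\cap(\Lz_s\times\Lz_s)=W^q_s$ with kernel $\cHe^q$. This kernel
has dimension $d^q$, so $\Phi$ maps it bijectively onto $\mathbb{C}^{d^q}$. Hence
$(M,\Phi)$ is a continuous bijection, and the bounded inverse theorem completes
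the proof.
\end{proof}

\begin{rem}
Assumption (A3) entered only in \eqref{tail}. For $s<N/2$ there are no multipoles,
so Theorem \ref{main} holds without it. For regular $s>N/2$ and $\tau>s-N/2$,
Lemmas \ref{onto} and \ref{asym} still give the following under (A1) and (A2)
alone. For every $(f,G)\in W^q_s$ the system \eqref{system} has a solution in
$Z^q_0$. It is unique modulo $\cHe^q$, and it lies in
$\Lz_{s-1}\dotplus\eta\cP^q_s$.
\end{rem}

\begin{rem}
The magnetic version \cite[Corollary 4.3]{P2}, for the operator
$H\mapsto(\dv H,\rot\eps H)$, follows by applying Theorem \ref{main} with
$\eps^{-1}$ in place of $\eps$ to $E=\eps H$. Indeed, $\eps^{-1}$ satisfies (A2)
and (A3). For $P\in\cP^q_s$ the forms $(\eps^{\pm1}-\id)\eta P$ lie in
$\Lz_{s-1}$ and their first derivatives lie in $\Lz_s$. So multiplication by
$\eps$ is an isomorphism from
$(\eps^{-1}\Ro^q_{s-1}\cap\Di^q_{s-1})\dotplus\eta\cP^q_s$ onto
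$(\Ro^q_{s-1}\cap\eps\Di^q_{s-1})\dotplus\eta\cP^q_s$.
\end{rem}

\end{document}
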